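\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
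\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\bf Non-vanishing of $\boldsymbol{p}$-adic L-functions\\ over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an imaginary quadratic field and $p$ any prime. We show that a finite slope overconvergent eigensymbol for $\GL_2$ over $F$ has a non-zero $p$-adic L-function unless it is a boundary symbol. This includes critical and non-classical eigensymbols. For ordinary eigensymbols that are not Eisenstein modulo $p$, we show that the reduction of the $p$-adic measure is non-zero, and that its support is a union of ideal classes. So the $\mu$-invariant vanishes on some branch. It vanishes on at least $p-1$ branches if $p$ splits, and on every branch for nine pairs $(F,p)$.
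\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be an imaginary quadratic field, $p$ a prime number, and $\GG_p$ the ray class group of $F$ of conductor $p^\infty$. An overconvergent modular eigensymbol $\Psi$ for $\GL_2$ over $F$ gives rise to a distribution $\mu_\Psi$ on $\GG_p$, its {\it $p$-adic L-function}. If $\Psi$ belongs to a non-critical Bianchi cusp form $f$, then $\mu_\Psi$ interpolates the critical values of the twists of $L(f,s)$ by characters of $p$-power conductor; see \cite{Wi}, and \cite{De} for ordinary forms of weight 2.

There are three situations in which interpolation does not decide whether this distribution vanishes. For the critical base change forms treated by Barrera Salazar and Williams \cite{BW}, all interpolated values are zero. At a non-classical point there is nothing to interpolate, and over $F$ there are whole families with only finitely many classical points \cite{CM}. Finally, the non-vanishing of complex L-values says nothing about $\mu_\Psi$ modulo $p$, which is the subject of Greenberg's conjecture on $\mu$-invariants \cite{Gr}. We prove non-vanishing in all three situations, for any class number, weight and level.

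\begin{introthm}\label{A}
Let $\Psi$ be an overconvergent eigensymbol of finite slope. If $\mu_\Psi=0$, then $\Psi$ is a boundary symbol. In particular $\mu_\Psi\ne0$ if $\Psi\neq0$ and its Hecke eigenvalues are the Frobenius traces of an absolutely irreducible two-dimensional Galois representation.
\end{introthm}

The {\it branches} of $\mu_\Psi$ are its components under the characters of $\GG_p$ of order prime to $p$.

\begin{introthm}\label{B}
Let $\Psi$ be an ordinary eigensymbol, scaled to be integral with non-zero reduction, and assume that the reduction is not Eisenstein.
\begin{enumerate}
\item[(a)] The support of the reduction of $\mu_\Psi$ is a non-empty union of fibres of $\GG_p$ over the class group of $F$. In particular some branch has $\mu$-invariant zero.
\item[(b)] If $p$ splits in $F$, at least $p-1$ branches have $\mu$-invariant zero.
\item[(c)] If $F$ has class number one and contains all roots of unity of $F_\p$ for $\p|p$, then every branch has $\mu$-invariant zero over the $\ZZ_p^2$-extension of $F$.
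\end{enumerate}
\end{introthm}

Part (c) applies to $\QQ(i)$ with $p=2,5$, to $\QQ(\sqrt{-3})$ with $p=2,3,7$, to $\QQ(\sqrt{-2})$ with $p=2,3$, to $\QQ(\sqrt{-7})$ with $p=2$, and to $\QQ(\sqrt{-11})$ with $p=3$. The proof takes place in characteristic $p$, so it also covers torsion classes that do not lift. In characteristic $\ell\ne p$ it gives infinitely many twists of $\p$-power conductor whose L-value is an $\ell$-adic unit (corollary \ref{units}).

We do not prove non-vanishing on a prescribed branch in general. Nor do we treat the restriction of $\mu_\Psi$ to the cyclotomic line, whose non-vanishing for base change forms is conjectured in \cite{BW}.\\

Non-vanishing modulo a prime for twists of unrestricted conductor goes back to Ash and Stevens \cite{AS}, and to Namikawa \cite{Na} over $F$. For conductors that are powers of one prime, Kim and Sun \cite{KS} approached the problem over $\QQ$ through the subgroup of homology generated by the corresponding modular symbols. The recent preprint \cite{CD} obtains the vanishing of analytic $\mu$-invariants of elliptic curves over $\QQ$ for $p=2,3$, and for other $p$ under a conjecture on cusps. The closest predecessor of theorem \ref{B} is due to Kwon \cite{Kw1}, who found a branch with vanishing $\mu$-invariant for Bianchi newforms at a positive proportion of the ordinary primes. His paper \cite{Kw2} continues the study of L-values modulo $p$ through generation of homology. Corollary \ref{units} is a statement of the same kind, and we claim no priority where the two overlap.\\

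The paper is organized as follows. Chapter \ref{prelim} fixes notation and recalls theorems of Vaserstein and Serre on $\SL_2(R)$, where $R$ is the ring obtained by inverting a finite set of primes of $F$. In chapter \ref{graph} we consider the graph formed by the translates of the path from $0$ to $\infty$ under an elementary subgroup of $\SL_2(R)$. Since $R$ has infinitely many units, this graph stays connected when finitely many vertices are removed.

In chapter \ref{symbols} we view $\mu_\Psi$ as the restriction to the torus of a distribution on a product of projective lines, as in the constructions of Spie{\ss} \cite{Sp} and Deppe \cite{De}. If $\mu_\Psi=0$, the distribution attached to an edge of the graph is supported over its two endpoints. A path can be moved away from any given point, so the cocycle of $\Psi$ vanishes on a congruence subgroup.

In chapter \ref{main} we deduce theorem \ref{A}. For theorem \ref{B} we use the units a second time, to magnify the measure near a rational point. In the limit we obtain the measure of a new eigensymbol of higher level, and this turns vanishing on one open set into vanishing everywhere. The way in which the congruence subgroup property leads to Eisenstein eigenvalues is familiar from Ihara's lemma; see \cite{Ri}.

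\section{Preliminaries}\label{prelim}

Let $\OO$ be the ring of integers of $F$, $\Ad$ the ring of {\it finite} adeles, and $\II=\Ad^\times$. We fix a non-empty finite set $\Sigma$ of primes of $F$ and put $F_\Sigma=\prod_{\p\in\Sigma}F_\p$ and $\OO_\Sigma=\prod_{\p\in\Sigma}\OO_\p$. A superscript $\Sigma$ denotes the component away from $\Sigma$. Let $R\subset F$ be the ring of elements that are integral outside $\Sigma$. The group $R^\times$ is infinite, and every non-zero ideal of $R$ has finite index in $R$ and is dense in $F_\Sigma$.

We write $G=\GL_2$, and $B=TN$ for the upper triangular subgroup. Put
\[ t(x)=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad v(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix}.\]
Let $\M$ be the group of divisors of degree zero on $\PP^1(F)$, and $m_0=[0]-[\infty]$. By a {\it congruence subgroup} we mean a subgroup of $\SL_2(F)$ containing the kernel of $\SL_2(\OO)\to\SL_2(\OO/\fb)$ for some ideal $\fb\ne0$.

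\subsection{Elementary subgroups}

For a non-zero ideal $\fa\subset R$, let $E(\fa)$ be the group generated by the $u(b)$ and $v(c)$ with $b,c\in\fa$.

\begin{theorem}\label{VS}
(a) (Vaserstein \cite{Va}, Liehl \cite{Li}; see also \cite{Ve}.) The group $E(\fa)$ has finite index in $\SL_2(R)$.

(b) (Serre \cite{Se}.) Every subgroup of finite index in $\SL_2(R)$ contains the kernel of $\SL_2(R)\to\SL_2(R/\fb)$ for some ideal $\fb\neq0$.
\end{theorem}

Both parts need $R^\times$ to be infinite. The congruence kernel in (b) is trivial, and not just finite, because $\Sigma$ contains a finite place. It follows that the intersection of $E(\fa)$ with any open subgroup of $G(\Ad)$ is a congruence subgroup.

\subsection{Distributions}

We consider two kinds of coefficients.
\begin{enumerate}
\item[(sm)] $L$ is any field, $\A$ is the space of locally constant functions $\OO_\Sigma\to L$, and $\D$ is its linear dual.
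\item[(an)] $\Sigma$ is the set of primes above $p$, $L$ is a finite extension of $\QQ_p$ containing $F$, $\A$ is the space of locally $\QQ_p$-analytic functions $\OO_\Sigma\to L$, and $\D$ is its continuous dual.
\end{enumerate}
In both cases distributions can be restricted to open subsets. By compactness, a distribution that vanishes near every point of $\OO_\Sigma$ is zero.

Fix an ideal $\mathfrak m=\prod_{\p\in\Sigma}\p^{m_\p}$ with all $m_\p\ge1$, and a character $\kappa:\OO_\Sigma^\times\to L^\times$ which is locally constant in case (sm) and continuous in case (an). It accounts for the weight and for the nebentypus at $\Sigma$. Let $\mathcal S$ be the monoid of all $\delta=\mat abcd\in G(F_\Sigma)$ with entries in $\OO_\Sigma$, $c\in\mathfrak m\OO_\Sigma$ and $d\in\OO_\Sigma^\times$. Put $I=\mathcal S\cap G(\OO_\Sigma)$. The monoid $\mathcal S$ acts on $\OO_\Sigma$ by M\"obius transformations, and on $\D$ by
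\[ (\delta\nu)(h)=\nu\bigl(z\mapsto\kappa(cz+d)\,h(\delta z)\bigr).\]
An element $\delta=\mat yb01\in\mathcal S$ maps $\D$ isomorphically onto the distributions supported on $\delta\OO_\Sigma=b+y\OO_\Sigma$.

\section{A graph of cusps}\label{graph}

Let $\fa$ be a non-zero proper ideal of $R$. Let $X(\fa)$ be the graph with edges $\{\gamma0,\gamma\infty\}$ for $\gamma\in E(\fa)$, whose vertices are the cusps occurring in these edges. Each generator of $E(\fa)$ fixes $0$ or $\infty$, so $X(\fa)$ is connected.

We use a standard matrix identity. Let $0\ne y\in\fa$, and let $\eps\in R^\times$ with $\eps\ne1$ and $\eps\equiv1\bmod y\fa$. There are infinitely many such $\eps$. Put $c=(1-\eps)/y\in\fa$. Then
\begin{equation}\label{gamma}
\gamma_{y,\eps}:=v(c)\,u(y/\eps)=\begin{pmatrix}1&y/\eps\\c&1/\eps\end{pmatrix}\in E(\fa),
\end{equation}
and
\begin{equation}\label{square}
\gamma_{y,\eps}\,m_0=[y]-[1/c],\qquad v(c)\,m_0=[0]-[1/c].
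\end{equation}

\begin{lemma}\label{avoid}
Let $Z\subset\PP^1(F)$ be finite. Any two vertices of $X(\fa)$ outside $Z$ are joined by a path that does not meet $Z$.
\end{lemma}

\begin{proof}
We first show that two distinct neighbours of a vertex have infinitely many common neighbours. The matrix $\mat0110$ normalizes $E(\fa)$ and exchanges $0$ and $\infty$, so we may assume that the vertex is $\infty$.

Every $\gamma\in E(\fa)$ is congruent to $1$ modulo $\fa$. Hence $\gamma0\neq\infty$, and $\gamma0\in\fa$ whenever $\gamma\infty=\infty$. So the neighbours of $\infty$ are the elements of $\fa$. After a translation, the two given neighbours are $0$ and some $y\ne0$ in $\fa$. By \eqref{square}, each of the infinitely many cusps $1/c=y/(1-\eps)$ is adjacent to both.

Now take any path between the two given vertices, and suppose that it passes through $w\in Z$. If the vertices before and after $w$ coincide, shorten the path. Otherwise replace $w$ by a common neighbour of these two vertices that is not in $Z$. Either step lowers the number of visits to $Z$.
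\end{proof}

\section{Modular symbols and global distributions}\label{symbols}

\subsection{Definitions}

Let $K^\Sigma\subset G(\Ad^\Sigma)$ be a compact open subgroup, and $K=I\times K^\Sigma$.

\begin{defi}
A {\it modular symbol} of level $K$ is a map $\Psi:\M\times G(\Ad)\to\D$, additive in the first variable, such that
\[ \Psi(\gamma m,\gamma gk)=k_\Sigma^{-1}\Psi(m,g)\qquad\text{for all }\gamma\in G(F),\ k\in K.\]
It is a {\it boundary symbol} if $\Psi([r]-[s],g)=\beta(r,g)-\beta(s,g)$ for a map $\beta:\PP^1(F)\times G(\Ad)\to\D$ with the same transformation law.
\end{defi}

In case (an) these are the overconvergent modular symbols of \cite{Wi} and \cite[\S2.4]{BW}, written adelically and with left actions. They describe the compactly supported cohomology in degree one of the Bianchi manifold. By strong approximation,
\begin{equation}\label{components}
G(\Ad)=\bigcup_{x\in\II^\Sigma}G(F)\,t(x)\,K,
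\end{equation}
and finitely many $x$ suffice.

For $\p\in\Sigma$ with uniformizer $\varpi_\p$, put
\[ (U_\p\Psi)(m,g)=\sum_{b\in\OO_\p/\p}\delta_b\Psi(m,g\delta_b),\qquad \delta_b=\mat{\varpi_\p}b01\in G(F_\p).\]
For $\q\notin\Sigma$ with $G(\OO_\q)\subset K$, put $(T_\q\Psi)(m,g)=\sum_i\Psi(m,g\delta_i)$. Here $\delta_i$ runs through representatives of the $N\q+1$ cosets in $G(\OO_\q)t(\varpi_\q)G(\OO_\q)/G(\OO_\q)$.

\begin{defi}
An {\it eigensymbol} (of finite slope) is a modular symbol $\Psi$ on which the centre of $G(\Ad)$ acts by a character, such that $U_\p\Psi=\alpha_\p\Psi$ with $\alpha_\p\in L^\times$ for all $\p\in\Sigma$, and $T_\q\Psi=a_\q\Psi$ for almost all $\q$. We allow $\Psi=0$.
\end{defi}

Let $\Psi$ be an eigensymbol and $\delta=\mat yb01\in\mathcal S$. The summands defining a product of operators $U_\p$ have disjoint supports. Therefore
\begin{equation}\label{ball}
\Psi(m,g)|_{\delta\OO_\Sigma}=\alpha(y)^{-1}\,\delta\Psi(m,g\delta),\qquad \alpha(y):=\prod_{\p\in\Sigma}\alpha_\p^{\ord_\p(y)}.
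\end{equation}
In particular, $\Psi(m,g)$ vanishes on $\delta\OO_\Sigma$ if and only if $\Psi(m,g\delta)=0$.

\subsection{The distribution on the ray class group}

For $x\in\II^\Sigma$ put
\[ \nu_x:=\Psi(m_0,t(x))|_{\OO_\Sigma^\times}.\]
Since $T(F)$ fixes $m_0$, we have $\nu_{\zeta^\Sigma x}=t(\zeta_\Sigma)\nu_x$ for each $\zeta\in F^\times$ that is a unit at $\Sigma$.

Let $U^\Sigma=\prod_{\q\notin\Sigma}\OO_\q^\times$ and $\GG_\Sigma=F^\times\backslash\II/U^\Sigma$. If $t(U^\Sigma)\subset K^\Sigma$, the $\nu_x$ therefore descend to a distribution $\mu_\Psi$ on $\GG_\Sigma$. Whenever $z\mapsto zx$ maps an open set $V\subset\OO_\Sigma^\times$ injectively to $\GG_\Sigma$, it identifies $\nu_x|_V$ with the restriction of $\mu_\Psi$ to the image. We assume this condition on the level whenever $\mu_\Psi$ is mentioned; it holds for the usual groups $K_1(\mathfrak n)$.

If $\Sigma$ is the set of primes above $p$, we write $\GG_p$ for $\GG_\Sigma$, and $\mu_\Psi$ is the {\it $p$-adic L-function} of $\Psi$. Summing the direct images of the $\nu_x$ over the class group gives $\#\OO^\times\cdot\mu_\Psi$. This factor matters for $\mu$-invariants when $p\le3$.

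\subsection{Supports}

The group $G(F_\Sigma)$ acts on $\prod_{\p\in\Sigma}\PP^1(F_\p)$, which contains $\OO_\Sigma$ and $F_\Sigma^\times$.

\begin{lemma}\label{support}
Let $\Psi$ be an eigensymbol, $x\in\II^\Sigma$, and let $V\subset\OO_\Sigma^\times$ be an open set with $\nu_x|_V=0$. If $g\in G(F_\Sigma)$ and $z\in\OO_\Sigma$ satisfy $gz\in V$, then $\Psi(m_0,g\,t(x))$ vanishes near $z$.
\end{lemma}

\begin{proof}
Write $g=\mat abcd$ and $j=cz+d\in F_\Sigma^\times$. For $y\in F_\Sigma^\times$ we have
\[ g\delta=j\,\delta'\,v(cy/j),\qquad\text{where }\delta=\begin{pmatrix}y&z\\0&1\end{pmatrix},\quad\delta'=\begin{pmatrix}y\det(g)/j^2&gz\\0&1\end{pmatrix}.\]
Take $y$ close to $0$. Then $\delta,\delta'\in\mathcal S$, $v(cy/j)\in I$ and $\delta'\OO_\Sigma\subset V$. By \eqref{ball}, $\Psi(m_0,\delta't(x))=0$. The central character and the $I$-equivariance give $\Psi(m_0,g\delta\,t(x))=0$. By \eqref{ball} again, $\Psi(m_0,g\,t(x))$ vanishes on $z+y\OO_\Sigma$.
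\end{proof}

\begin{defi}
A modular symbol $\Psi$ is {\it degenerate at} $\tau\in G(\Ad^\Sigma)$ if, for all $g\in G(F_\Sigma)$, the distribution $\Psi(m_0,g\tau)$ vanishes near every $z\in\OO_\Sigma$ with $gz\in F_\Sigma^\times$.
\end{defi}

\begin{lemma}\label{degenerate}
An eigensymbol $\Psi$ with $\mu_\Psi=0$ is degenerate at $t(x)$ for every $x\in\II^\Sigma$.
\end{lemma}

\begin{proof}
Suppose $gz\in F_\Sigma^\times$, and choose $\zeta\in F^\times$ with $\zeta\cdot gz\in\OO_\Sigma^\times$. We have
\[\Psi(m_0,g\,t(x))=\Psi\bigl(m_0,t(\zeta_\Sigma)g\;t(\zeta^\Sigma x)\bigr)\]
and $\nu_{\zeta^\Sigma x}=0$. Now apply lemma \ref{support}.
\end{proof}

\begin{proposition}\label{key}
Let $\Psi$ be a modular symbol that is degenerate at $\tau$. Then there is a congruence subgroup $\Gamma$ such that
\[\Psi([\gamma\infty]-[\infty],\tau)=0\qquad\text{for all }\gamma\in\Gamma.\]
\end{proposition}

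\begin{proof}
Choose a non-zero proper ideal $\fa\subset R$ such that the image of $E(\fa)$ in $G(\Ad^\Sigma)$ lies in $\tau K^\Sigma\tau^{-1}$. Then
\begin{equation}\label{move}
\Psi(\eta m,g\tau)=\Psi(m,\eta_\Sigma^{-1}g\tau)\qquad\text{for }\eta\in E(\fa),\ g\in G(F_\Sigma).
\end{equation}
For $z\in\OO_\Sigma$, let $Z(z)$ be the finite set of cusps $r\in\PP^1(F)$ such that $r=z_\p$ for some $\p\in\Sigma$. If the edge $\{\eta0,\eta\infty\}$ does not meet $Z(z)$, then $\eta_\Sigma^{-1}z\in F_\Sigma^\times$. In that case $\Psi(\eta m_0,\tau)$ vanishes near $z$, by \eqref{move} and degeneracy.

Let $\Gamma=\{\gamma\in E(\fa)\mid\gamma_\Sigma\in I\}$. This is a congruence subgroup by theorem \ref{VS}. Let $\gamma\in\Gamma$ and $z\in\OO_\Sigma$. Neither $\infty$ nor $\gamma\infty$ lies in $\OO_\p$ for any $\p\in\Sigma$, so neither lies in $Z(z)$. By lemma \ref{avoid}, the divisor $[\gamma\infty]-[\infty]$ is a finite sum of terms $\pm\eta m_0$ whose edges do not meet $Z(z)$. Hence $\Psi([\gamma\infty]-[\infty],\tau)$ vanishes near $z$. As $z$ was arbitrary, it is zero.
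\end{proof}

\section{Non-vanishing of $\boldsymbol{p}$-adic L-functions}\label{main}

\subsection{Eigensymbols of finite slope}

In this section we are in case (an). The following two statements prove theorem \ref{A}.

\begin{theorem}\label{finiteslope}
An eigensymbol $\Psi$ with $\mu_\Psi=0$ is a boundary symbol.
\end{theorem}

\begin{proof}
Let $\tau=t(x)$ run through representatives of the double cosets in \eqref{components}, and put $\Gamma_\tau=G(F)\cap\tau K\tau^{-1}$. The map $\Psi(\cdot,\tau):\M\to\D$ is $\Gamma_\tau$-equivariant, so $c(\gamma)=\Psi([\gamma\infty]-[\infty],\tau)$ is a cocycle on $\Gamma_\tau$. By lemma \ref{degenerate} and proposition \ref{key}, $c$ vanishes on a congruence subgroup contained in $\Gamma_\tau$. This subgroup has finite index, because $\OO^\times$ is finite.

Since $L$ has characteristic zero, restriction to a subgroup of finite index is injective on cohomology. So $c(\gamma)=\gamma\nu-\nu$ for some $\nu\in\D$. The map $\beta(r,\tau):=\Psi([r]-[\infty],\tau)+\nu$ is then $\Gamma_\tau$-equivariant in $r$. It extends to $G(F)\tau K$ by the transformation law, and exhibits $\Psi$ as a boundary symbol.
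\end{proof}

\begin{lemma}\label{boundary}
If a non-zero eigensymbol is a boundary symbol, there are continuous characters $\chi_1,\chi_2:F^\times\backslash\II\to\overline L^\times$ with $a_\q=N\q\cdot\chi_1(\varpi_\q)+\chi_2(\varpi_\q)$ for almost all $\q$. So a two-dimensional Galois representation with Frobenius traces $a_\q$ is reducible over $\overline L$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the space of maps $\beta:G(\Ad)\to\D$ with $\beta(\gamma gk)=k_\Sigma^{-1}\beta(g)$ for $\gamma\in B(F)$ and $k\in K$. Evaluation at the cusp $\infty$ shows that the boundary symbols form a Hecke quotient of $\mathcal B$.

We claim that $\mathcal B$ has finite dimension. Each $\beta\in\mathcal B$ is weakly continuous, and $N(F)$ is dense in $N(\Ad)$, so $\beta$ is left invariant under $N(\Ad)$. Hence $\beta(g)$ is fixed by $I\cap g_\Sigma^{-1}N(F_\Sigma)g_\Sigma$. Let $(c,d)$ be the bottom row of $g_\Sigma$, and use a subscript $i=1,2$ for the two $\QQ_p$-algebra maps $F_\Sigma\to L$. Differentiating, we find that $\beta(g)$ kills the images of the operators
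\[ X_i=(c_iz_i+d_i)^2\frac{\partial}{\partial z_i}-\kappa_i\,c_i(c_iz_i+d_i),\]
where $\kappa_1,\kappa_2\in L$ are the components of the derivative of $\kappa$.

Near a point where $c_iz_i+d_i\neq0$, the equation $X_ih'=h$ has a locally analytic solution for every $h$. So $\beta(g)$ is supported on at most one point $z^0$, given by $cz^0+d=0$. With $w_i=z_i-z_i^0$ we have $X_iw_i^n=c_i^2(n-\kappa_i)w_i^{n+1}$ and $c_i\neq0$. A distribution supported at $z^0$ is determined by its values on the monomials $w_1^{n_1}w_2^{n_2}$, and $\beta(g)$ kills such a monomial unless $n_i\in\{0,\kappa_i+1\}$ for both $i$. Since $B(F)\backslash G(\Ad)/K$ is finite, the claim follows.

The group $T(F)\backslash T(\Ad)$ acts continuously on $\mathcal B$ by left translation. The Iwasawa decomposition gives
\[ (T_\q\beta)(g)=N\q\cdot\beta(\diag(\varpi_\q,1)g)+\beta(\diag(1,\varpi_\q)g).\]
Triangularizing the action of the torus over $\overline L$ proves the first assertion. The second follows from class field theory and the theorems of Chebotarev and Brauer--Nesbitt.
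\end{proof}

\begin{remark}
The Galois representation of a classical newform of weight at least $2$ without CM by $F$ stays absolutely irreducible over $F$. So every non-zero eigensymbol with the eigenvalues of its base change has a non-zero $p$-adic L-function. This holds in particular in the critical case, where the values in the range of interpolation all vanish \cite{BW}.
\end{remark}

\subsection{Eisenstein systems}

\begin{defi}
A system $(a_\q)$ of elements of a field is {\it Eisenstein} if there is a non-zero ideal $\fb\subset\OO$ such that $a_\q=1+N\q$ for almost all primes $\q=(q)$ with $q\equiv1\bmod\fb$.
\end{defi}

\begin{remark}
The traces of an absolutely irreducible two-dimensional Galois representation $\rho$ over a finite field of characteristic $\ell$ are not Eisenstein. Otherwise, enlarge $\fb$ so that $\det\rho$ and the cyclotomic character modulo $\ell$ become trivial over the ray class field of conductor $\fb$. By Chebotarev's theorem, the Galois group of that field has unipotent image. This image is normal in the image of $\rho$, hence trivial. So $\rho$ has abelian image, a contradiction.
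\end{remark}

\begin{lemma}\label{eis}
Let $\phi:\M\times G(\Ad)\to L$ be additive in the first variable, invariant under $G(F)$, and right invariant under a compact open subgroup. Assume $T_\q\phi=a_\q\phi$ for almost all $\q$, where $(a_\q)$ is not Eisenstein. Let $g\in G(\Ad)$. Each of the following conditions implies $\phi(\cdot,g)=0$.
\begin{enumerate}
\item[(a)] $\phi([\gamma\infty]-[\infty],g)=0$ for all $\gamma$ in a congruence subgroup $\Gamma$.
\item[(b)] There is a prime $\fr$ with $\phi(\cdot,gs)=\phi(\cdot,g)$ for all $s\in\SL_2(F_\fr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K'=\prod_wK'_w$ be a compact open subgroup fixing $\phi$.

(a) Since $\OO^\times$ is finite, we can shrink $K'$ so that $\Gamma_1:=G(F)\cap gK'g^{-1}\subset\Gamma$. The function $f(r)=\phi([r]-[\infty],g)$ on $\PP^1(F)$ is then $\Gamma_1$-invariant. Suppose that $f(r)\ne0$ for some $r$.

For $e\in\{r,\infty\}$ choose $\sigma_e\in G(F)$ with $\sigma_e\infty=e$. Choose an ideal $\fb\ne0$ with two properties. For $w\nmid\fb$, the group $K'_w$ equals $G(\OO_w)$ and contains $g_w$ and both $\sigma_e$. For $w|\fb$, both groups $\sigma_e^{-1}g_wK'_wg_w^{-1}\sigma_e$ contain all integral matrices congruent to $1$ modulo $\fb$.

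Let $\q=(q)$ be a prime with $q\equiv1\bmod\fb$ and $T_\q\phi=a_\q\phi$. Let $\Gamma_2$ be the group of elements of $G(F)$ lying in $g_wK'_wg_w^{-1}$ for all $w\ne\q$. Then $\sigma_e^{-1}\Gamma_2\sigma_e$ contains $\diag(q,1)$, $\diag(1,q)$ and all $u(b)$ with $b\in\fb[1/q]$. By the Iwasawa decomposition, the stabilizer of $e$ in $\Gamma_2$ acts transitively on $G(F_\q)/G(\OO_\q)$. The stabilizer of the trivial coset in $\Gamma_2$ is $\Gamma_1$. It follows that $\Gamma_2e=\Gamma_1e$.

By transitivity, the $N\q+1$ cosets $g\delta_iK'$ occurring in $T_\q$ can be written as $\gamma_igK'$ with $\gamma_i\in\Gamma_2$. Therefore
\[ a_\q f(r)=\sum_i\bigl(f(\gamma_i^{-1}r)-f(\gamma_i^{-1}\infty)\bigr)=(N\q+1)f(r).\]
So $(a_\q)$ is Eisenstein, a contradiction.

(b) Let $\Gamma_3$ be the group of elements of $\SL_2(F)$ lying in $g_wK'_wg_w^{-1}$ for all $w\ne\fr$. The hypothesis gives $\phi(\gamma m,g)=\phi(m,\gamma^{-1}g)=\phi(m,g)$ for $\gamma\in\Gamma_3$. So $\gamma\mapsto\phi([\gamma e]-[e],g)$ is a homomorphism on $\Gamma_3$ that does not depend on the cusp $e$. It kills every element that fixes $0$ or $\infty$. By theorem \ref{VS}, applied to the set $\{\fr\}$ in place of $\Sigma$, it vanishes on a congruence subgroup. Now use (a).
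\end{proof}

In case (sm), the lemma applies to $\phi(m,g)=\Psi(m,g)(h)$ for any non-Eisenstein eigensymbol $\Psi$ and any $h\in\A$, since $h$ has an open stabilizer in $I$.

\subsection{The support of the measure}

In this section we are in case (sm), with $L$ of any characteristic.

\begin{theorem}\label{full}
Let $\Psi$ be a non-Eisenstein eigensymbol of any level, and let $x\in\II^\Sigma$. If $\nu_x$ vanishes on a non-empty open set $V\subset\OO_\Sigma^\times$, then $\Psi(\cdot,t(x))=0$.
\end{theorem}

\begin{proof}
Put $\tau=t(x)$. Choose a non-zero proper ideal $\fa\subset R$ such that \eqref{move} holds, and such that $d^\Sigma\in K^\Sigma$ for every $d\in T(R)$ congruent to $1$ modulo $\fa$. Such a $d$ fixes $m_0$ and commutes with $\tau$, so
\begin{equation}\label{torus}
\Psi(m_0,d_\Sigma\, g\tau)=\Psi(m_0,g\tau)\qquad\text{for all }g\in G(F_\Sigma).
\end{equation}
Choose a prime $\fr\notin\Sigma$ with $G(\OO_\fr)\subset K$ and $x_\fr\in\OO_\fr^\times$. Since $\fa\fr$ is dense in $F_\Sigma$, there is a $y\in\fa\fr\cap V$. Put
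\[ \gamma_y=\begin{pmatrix}0&y\\-1/y&1\end{pmatrix}\in\SL_2(F),\qquad s=\tau^{-1}(\gamma_y^\Sigma)^{-1}\tau\in\SL_2(\Ad^\Sigma).\]
Then $\Psi'(m,g):=\Psi(m,gs)-\Psi(m,g)$ is an eigensymbol of some level, with the same $a_\q$ for almost all $\q$.

{\it Step 1: $\Psi'$ is degenerate at $\tau$.} Let $\eps$ run through the positive powers of a unit of $R$ that is congruent to $1$ modulo $y\fa$ and has negative valuation at every $\p\in\Sigma$. Put $c=(1-\eps)/y$. Then $\eps^{-1}\to0$ and $c/\eps\to-1/y$ in $F_\Sigma$.

By \eqref{square}, $\gamma_ym_0=[y]-[0]=\gamma_{y,\eps}m_0-v(c)m_0$. For $g\in G(F_\Sigma)$, equations \eqref{move} and \eqref{torus} therefore give
\begin{equation}\label{zoom}
\Psi(\gamma_ym_0,g\tau)=\Psi(m_0,A_\eps^{-1}g\tau)-\Psi(m_0,B_\eps g\tau),
\end{equation}
where $A_\eps=\gamma_{y,\eps}\diag(\eps^{-1},\eps)$ and $B_\eps=t(\eps)v(-c)$ are regarded as elements of $G(F_\Sigma)$. By \eqref{gamma},
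\[ A_\eps=\begin{pmatrix}\eps^{-1}&y\\c/\eps&1\end{pmatrix}\longrightarrow(\gamma_y)_\Sigma,\qquad B_\eps\xi=\frac1{\eps^{-1}\xi^{-1}-c/\eps}\longrightarrow y.\]
The second limit is uniform for $\xi$ in compact subsets of $\prod_\p(\PP^1(F_\p)\setminus\{0\})$.

Let $g'\in G(F_\Sigma)$, and let $h\in\A$ be supported on a compact open set $W$ with $g'W\subset F_\Sigma^\times$. Evaluate \eqref{zoom} at $h$, with $g=(\gamma_y)_\Sigma\,g'$. The left-hand side is $\Psi(m_0,g'\tau s)(h)$. Since $\Psi(m_0,\cdot)(h)$ is locally constant, the first term on the right equals $\Psi(m_0,g'\tau)(h)$ for large $\eps$.

As $\gamma_y\infty=0$, no coordinate of a point of $gW$ is $0$. Hence $B_\eps gW\subset V$ for large $\eps$, and the second term on the right vanishes by lemma \ref{support}. Thus $\Psi'(m_0,g'\tau)(h)=0$, as required.

{\it Step 2: conclusion.} By proposition \ref{key} and lemma \ref{eis}(a), $\Psi'(\cdot,\tau)=0$. By strong approximation, $\Psi'$ vanishes on all of $\tau\SL_2(\Ad)$. So the function $s'\mapsto\Psi(\cdot,\tau s')$ on $\SL_2(\Ad)$ is right invariant under $s$. It is also right invariant under $\SL_2(\OO_\fr)$, hence under $s_\fr\SL_2(\OO_\fr)s_\fr^{-1}$.

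Since $\fr$ divides $y$, we have $s_\fr\notin\SL_2(\OO_\fr)$. The subgroup $\SL_2(\OO_\fr)$ is maximal and self-normalizing in $\SL_2(F_\fr)$, so the two groups together generate $\SL_2(F_\fr)$. Lemma \ref{eis}(b) now gives $\Psi(\cdot,\tau)=0$.
\end{proof}

\begin{corollary}\label{supp}
Let $\Psi\neq0$ be a non-Eisenstein eigensymbol.
\begin{enumerate}
\item[(a)] The support of $\mu_\Psi$ is a non-empty union of fibres of $\GG_\Sigma$ over the class group.
\item[(b)] $\mu_\Psi$ is not invariant under any open subgroup of $\GG_\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The fibres are the images of the sets $\OO_\Sigma^\times x$. By the theorem, $\nu_x$ has full support if $\Psi(\cdot,t(x))\ne0$, and it is zero otherwise. The first case occurs by \eqref{components}.

(b) Suppose that $\mu_\Psi$ is invariant under an open subgroup. Choose a prime $\fr\notin\Sigma$ with $G(\OO_\fr)\subset K$ such that the class of $\varpi_\fr$ lies in this subgroup. The eigensymbol $\Psi(m,g\,t(\varpi_\fr))-\Psi(m,g)$ has measure zero, so it vanishes by (a). Thus $\Psi$ is right invariant under $G(\OO_\fr)$ and $t(\varpi_\fr)$, which generate $G(F_\fr)$. By lemma \ref{eis}(b), $\Psi=0$, a contradiction.
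\end{proof}

\begin{corollary}\label{rows}
Suppose that $p=\p\bar\p$ splits, $\Sigma=\{\p,\bar\p\}$, and $L$ has characteristic $p$. Let $\Psi\ne0$ be a non-Eisenstein eigensymbol and $\psi:\GG_p\to L^\times$ a locally constant character. Then the direct image of $\psi\mu_\Psi$ on $\GG_{\{\p\}}$ is non-zero.
\end{corollary}

\begin{proof}
Let $h_0$ be the restriction of $\psi$ to $\OO_{\bar\p}^\times$, extended by zero to $\OO_{\bar\p}$. For locally constant $h$ on $\OO_\p$ put
\[\Psi_1(m,g)(h)=\Psi(m,g)(h\otimes h_0).\]
This is a non-Eisenstein eigensymbol for the set $\{\p\}$, whose level at $\bar\p$ is an open subgroup fixing $h_0$.

Let $x\in\II^\Sigma$, and let $V\subset\OO_\p^\times$ be a sufficiently small compact open set. The value of the direct image on $Vx$ is a non-zero multiple of $\Psi_1(m_0,t(x))(1_V)$. Suppose that the direct image vanishes. Then theorem \ref{full} and strong approximation show that $\Psi_1$ vanishes on
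\[Y=G(F)\,t(\II^\Sigma)\SL_2(\Ad).\]

The set $Y$ is stable under right multiplication by $u(b)$ for $b\in\OO_{\bar\p}$. So for $g\in Y$, the distribution $\Psi(m,g)$ kills $1\otimes h_1$ for every translate $h_1$ of $h_0$. These translates span a non-zero representation of a finite $p$-group in characteristic $p$. It contains a non-zero invariant vector, that is, a constant function. Hence $\Psi(m,g)(1)=0$ for all $g\in Y$.

This total mass is right invariant under $t(\OO_\Sigma^\times)$, and $Y\,t(\OO_\Sigma^\times)=G(\Ad)$. So it vanishes for all $m$ and $g$. By \eqref{ball}, $\Psi=0$, a contradiction.
\end{proof}

\subsection{$\mu$-invariants}

Let $\Sigma$ be the set of primes above $p$, and let $L/\QQ_p$ be a sufficiently large finite extension, with ring of integers $\OO_L$ and uniformizer $\varpi$. Let $\Psi$ be an eigensymbol in case (an) which is {\it ordinary}, meaning that all $\alpha_\p$ are units. Its values are measures, and we scale it so that they are $\OO_L$-valued and not all divisible by $\varpi$. The reduction $\overline\Psi$ is then a non-zero eigensymbol in case (sm), and $\mu_{\overline\Psi}$ is the reduction of $\mu_\Psi$.

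If $\Psi$ belongs to a classical ordinary eigenform, this is the normalization by the cohomological period of the $p$-stabilized form. Indeed, the classical symbol is obtained by restricting $\Psi$ to polynomials. It is integral, and it is non-zero modulo $\varpi$ because the total masses determine $\overline\Psi$, by \eqref{ball}.

Write $\GG_p=\Delta\times P$, with $\Delta$ finite of order prime to $p$ and $P$ a pro-$p$ group. For a character $\psi$ of $\Delta$, the {\it branch} $L_p(\Psi,\psi)\in\OO_L[[P]]$ is the direct image of $\psi\mu_\Psi$ on $P$. We say that it has {\it $\mu$-invariant zero} if it is not divisible by $\varpi$. The following is theorem \ref{B}, with a more precise form of its second part.

\begin{theorem}\label{mu}
Assume that $\overline\Psi$ is not Eisenstein.
\begin{enumerate}
\item[(a)] The support of $\mu_{\overline\Psi}$ is a non-empty union of fibres of $\GG_p$ over the class group, and some $L_p(\Psi,\psi)$ has $\mu$-invariant zero.
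\item[(b)] Let $p=\p\bar\p$ be split. For every $\psi$ there is a character $\psi'$ of $\GG_{\{\p\}}$, of order prime to $p$, such that $L_p(\Psi,\psi\psi')$ has $\mu$-invariant zero. So at least $p-1$ branches have $\mu$-invariant zero.
\item[(c)] Suppose that $F$ has class number one and contains all roots of unity of $F_\p$ for $\p|p$. Then, for every $\psi$, the image of $L_p(\Psi,\psi)$ in the Iwasawa algebra of the $\ZZ_p^2$-extension is not divisible by $\varpi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first assertion is corollary \ref{supp}(a). The second follows because $\OO_L[[\GG_p]]=\prod_\psi\OO_L[[P]]$.

(b) Decompose $\GG_{\{\p\}}=\Delta_\p\times P_\p$ in the same way. By corollary \ref{rows}, there is a character $\psi'$ of $\Delta_\p$ such that $\psi\psi'\mu_{\overline\Psi}$ has non-zero direct image on $P_\p$. This is the image of $L_p(\Psi,\psi\psi')$ modulo $\varpi$ under $P\to P_\p$. The kernel of $\GG_p\to\GG_{\{\p\}}$ is $\OO_{\bar\p}^\times$. So the characters of $\Delta_\p$ form a subgroup of index $p-1$ in the characters of $\Delta$, and each coset contains a branch with $\mu$-invariant zero.

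(c) Under the hypothesis, $\GG_{\{\p\}}=\OO_\p^\times/\OO^\times$ is torsion-free. If $p$ is not split, then $\GG_p\cong\ZZ_p^2$ and the claim is (a). If $p$ is split, then $\GG_{\{\p\}}\cong\ZZ_p$ is a quotient of the Galois group of the $\ZZ_p^2$-extension. By corollary \ref{rows}, the image of $L_p(\Psi,\psi)$ on this quotient is already non-zero modulo $\varpi$.
\end{proof}

\begin{remark}
The proof uses only $\overline\Psi$. So the theorem also holds for ordinary eigensymbols with values in measures over a complete local ring with finite residue field of characteristic $p$, such as a Hida family, provided that the reduction is non-zero and not Eisenstein. The ideal $(\varpi)$ is then replaced by the maximal ideal. No classical specialization is needed.
\end{remark}

\subsection{Twisted L-values modulo $\ell$}

Finally let $\Sigma=\{\p\}$. Let $f$ be a Bianchi newform of weight 2 and level prime to $\p$, and let $\phi$ be the scalar modular symbol of a $\p$-stabilization of $f$, with $U_\p$-eigenvalue $\alpha_\p$. Let $\lambda$ be a place of $\overline\QQ$ above a prime $\ell\nmid N\p$. Then $\alpha_\p$ is a $\lambda$-adic unit. Scale $\phi$ to be $\lambda$-integral with non-zero reduction. The usual formula
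\[\Psi(m,g)(b+y\OO_\p)=\alpha(y)^{-1}\phi\bigl(m,g\mat yb01\bigr)\]
defines a $\lambda$-integral eigensymbol with non-zero reduction. For a character $\chi$ of conductor $\p^n$ with $n\ge1$, Birch's lemma (see \cite{De}, \cite{Wi}) gives
\[\int_{\GG_\Sigma}\chi\,d\mu_\Psi=\alpha_\p^{-n}\,\tau(\chi)\,L(f,\chi,1)/\Omega.\]
Here $\tau(\chi)$ is a Gauss sum, which is a $\lambda$-adic unit. The number $\Omega$ is the period of $\phi$, including an elementary factor independent of $\chi$.

\begin{corollary}\label{units}
Assume that $\ell$ divides neither $N\p$ nor the ray class number modulo $\p$, and that $f$ is not Eisenstein modulo $\lambda$. Then $L(f,\chi,1)/\Omega$ is a $\lambda$-adic unit for infinitely many characters $\chi$ of finite order and $\p$-power conductor.
\end{corollary}

\begin{proof}
All finite quotients of $\GG_\Sigma$ have order prime to $\ell$. If the integrals above vanished modulo $\lambda$ for almost all $\chi$, Fourier inversion would show that the reduction of $\mu_\Psi$ is invariant under an open subgroup. This contradicts corollary \ref{supp}(b).
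\end{proof}

\end{document}
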